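\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremvor}{Voronin's universality theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\numberwithin{equation}{section}

\begin{document}

\title{A uniform rate of convergence in Voronin's universality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<r<1/4$, and let $f$ be continuous on $|z|\le r$ and holomorphic inside. We show that the proportion of $t\in[T,2T]$ for which $\zeta(3/4+it+z)$ is within $\varepsilon$ of $f(z)$ on this disc equals the corresponding probability for a random Euler product, up to an error $(\log T)^{-\frac32(3/4-r)+o(1)}$. The error is uniform in $f$ and in bounded $\varepsilon$. Lamzouri, Lester and Radziwi\l\l{} obtained $1/11$ in place of $3/2$, for a smoothed count and a fixed $f$ holomorphic on a larger disc. For twice continuously differentiable weights we replace $3/2$ by $2$.
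\end{abstract}

\maketitle

\section{Introduction}

Bohr and Courant proved in 1914 that the values of $\zeta(s)$ on any vertical line in the strip $\frac12<\re(s)<1$ are dense in $\mathbb C$. Six decades later Voronin \cite{Voronin} showed that vertical shifts of $\zeta(s)$ approximate functions as well as numbers.

\begin{theoremvor}
Suppose that $0<r<\frac14$, and that $f$ is continuous and zero-free on $|z|\le r$ and holomorphic on $|z|<r$. For each $\varepsilon>0$, the quantity
\begin{equation}\label{count}
\frac1T\meas\Big\{T\le t\le 2T:\ \max_{|z|\le r}|\zeta(\tfrac34+it+z)-f(z)|<\varepsilon\Big\}
\end{equation}
has a positive lower limit as $T\to\infty$.
\end{theoremvor}

The subsequent literature is surveyed in \cite{Matsumoto}. Bagchi \cite{Bagchi} explained the theorem by means of the random Euler product
\[
\zeta(s,X)=\prod_p\Big(1-\frac{X(p)}{p^s}\Big)^{-1},
\]
in which the $X(p)$ are independent and uniform on the unit circle. Almost surely, the product converges locally uniformly in $\re(s)>\frac12$. Bagchi's limit theorem implies that \eqref{count} converges for all $\varepsilon$ outside a countable set, but it gives no rate.

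The first rate is due to Lamzouri, Lester and Radziwi\l\l{} \cite{LLR}. They take $f$ zero-free and holomorphic on a disc of radius $(r+\frac14)/2$, and a compactly supported weight $\omega\in C^1(\mathbb R)$, and prove that
\begin{equation}\label{smooth}
\begin{split}
\frac1T\int_T^{2T}\omega\Big(\max_{|z|\le r}|\zeta(\tfrac34+it+z)-f(z)|\Big)dt
&=\ex\,\omega\Big(\max_{|z|\le r}|\zeta(\tfrac34+z,X)-f(z)|\Big)\\
&\quad+O\big((\log T)^{-\vartheta(3/4-r)+o(1)}\big)
\end{split}
\end{equation}
with $\vartheta=1/11$ and an implied constant depending on $f$. For the count \eqref{count} itself, their result assumes that the maximum on the right is absolutely continuous. We know of no improvement of \eqref{smooth} in the literature. For the single value $\log\zeta(\sigma+it)$, the same authors \cite{LLR2} bounded the discrepancy by $O((\log T)^{-\sigma})$, which corresponds to $\vartheta=1$; Nakai \cite{Nakai} has extended that bound to other shifts.

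We obtain $\vartheta=3/2$ for the unsmoothed count, unconditionally and for all targets at once.

\begin{theorem}\label{thm:main}
Fix $0<r<\frac14$ and $B>0$. Let $f$ be continuous on $|z|\le r$ and holomorphic on $|z|<r$, let $\varepsilon>0$, and suppose that $\min(\varepsilon,\max|f|)\le B$. Then \eqref{count} equals
\[
\pr\Big(\max_{|z|\le r}|\zeta(\tfrac34+z,X)-f(z)|<\varepsilon\Big)+O\big((\log T)^{-\frac32(3/4-r)+o(1)}\big),
\]
uniformly in $f$ and $\varepsilon$.
\end{theorem}

Multiplying by $-\omega'(\varepsilon)$ and integrating over $\varepsilon>0$ gives \eqref{smooth} with $\vartheta=3/2$, uniformly in $f$. For small $r$, the power of $\log T$ saved thus rises from about $3/44$ to about $9/8$. One more derivative of the weight gives a further saving.

\begin{theorem}\label{thm:smooth}
Fix $0<r<\frac14$ and a compactly supported $\omega\in C^2(\mathbb R)$. Then \eqref{smooth} holds with $\vartheta=2$, uniformly for all $f$ continuous on $|z|\le r$ and holomorphic on $|z|<r$.
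\end{theorem}

The main arithmetic input is the estimate for joint characteristic functions in \cite{LLR}. It shows that $\zeta$ and its model become almost indistinguishable after multiplication by $1+\eta$, where $\eta$ is a random polynomial of size about $\delta=(\log T)^{-(3/4-r)}$. Removing $\eta$ directly would cost $\delta$. We instead extrapolate from the multipliers $1+\eta$ and $1+2\eta$, so that the error is a second difference. As $t$ varies, the shift of $\zeta$ enters and leaves the ball of radius $\varepsilon$ about $f$. At a transversal crossing the time of entry depends almost linearly on the perturbation, and the second difference nearly vanishes. The crossings that remain are almost tangential or lie near an edge of the ball, and we show that they contribute about $\delta^{3/2}$. This step rests on the convexity of the ball, which is why $f$ needs no regularity.

Smoothing followed by coupling is a familiar device. Dong, Feng and Wang \cite{DFW} have recently used a version of it for the maximum of the partial sums of $n^{it}$. Our covering argument adapts Minty's parametrization of monotone relations \cite{Minty}, in the spirit of Dudley's approximation of convex bodies \cite{Dudley}, and our density estimate follows the method of Jessen and Wintner \cite{JW}.

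We have not been able to save more than a fixed power of $\log T$, and the true rate, asked about in \cite{LLR}, remains unknown. Heuristically, near-tangencies occur with frequency $\delta$ and last for a time $\sqrt\delta$. We therefore expect that a larger exponent in Theorem \ref{thm:main} would require new arithmetic information below the scale $\delta$.

\section{Main ingredients and detailed statements}

Fix $0<\kappa<(\frac14-r)/5$, let $T$ be large, and put
\[
L=\log T,\qquad \sigma=\tfrac34-r,\qquad M=L^\kappa,\qquad \delta=L^{-\sigma+3\kappa}.
\]
Note that $\delta\ge 1/L$. Implied constants may depend on $r,\kappa,B$ and $\omega$, but not on $f$ or $\varepsilon$. We write $a\lesssim b$ if $a\ll M^Cb$ with an absolute constant $C$. As $\kappa$ is arbitrarily small, it suffices to prove the two theorems with errors $\lesssim\delta^{3/2}$ and $\lesssim\delta^2$ respectively.

Let $\mathcal C$ be the circle $|z|=r$ and let $\|g\|=\max_{\mathcal C}|g|$. By the maximum principle, the maxima in the theorems may be taken over $\mathcal C$. For $g$ holomorphic near $|z|\le r$, put $\|g\|_*=\|g\|+\|g'\|+\|g''\|$. We consider the random functions
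\[
Z_T(z)=\zeta(\tfrac34+it+z),\qquad Z(z)=\zeta(\tfrac34+z,X),
\]
where $t$ is uniform on $[T,2T]$. Write $g_h(z)=g(z+ih)$. Since $(X(p)p^{-ih})_p$ has the same law as $(X(p))_p$, every bounded measurable functional $\Psi$ satisfies
\begin{equation}\label{stationary}
\ex\,\Psi(g_h)=\ex\,\Psi(g)+O(|h|\sup|\Psi|/T)\qquad (g=Z_T\text{ or }Z).
\end{equation}

The first ingredient, proved in Section \ref{sec:smoothing}, compares $Z_T$ with $Z$.

\begin{proposition}\label{Smoothing}
There is a random polynomial $\eta$, independent of $t$ and $X$, for which each of the following holds with probability $1-O(L^{-2})$.
\begin{enumerate}
\item[(i)] We have $\|\eta\|_*\le\delta/M$. For $g=Z_T$ and $g=Z$, we have $\|g_h\|_*\le M$ for all $0\le h\le L$.
\item[(ii)] Let $j=1$ or $2$. Under a suitable coupling of the laws of $Z_T(1+j\eta)$ and $Z(1+j\eta)$, these functions differ by at most $\delta^2$ on $\mathcal C$.
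\item[(iii)] Under a suitable coupling of $Z_T$ and $Z$, we have $\|Z_T-Z\|_*\le\delta$.
\end{enumerate}
\end{proposition}

Next we describe the supporting hyperplanes of a ball. Identify $\mathbb C^2$ with $\mathbb R^4$, with inner product $\langle\cdot,\cdot\rangle$, and let
\[
\mathcal N=\{v=(w,w\bar z/r):\ |w|=1,\ z\in\mathcal C\}.
\]
Each $v\in\mathcal N$ has length $\sqrt2$, and it determines $w$ and its \emph{base point} $z$. Put
\[
\ell_v(g)=\re(\bar w g(z)),\qquad m_v(g)=\ell_v(ig').
\]
Then $\|g\|=\max_v\ell_v(g)$, and $m_v(g_h)$ is the derivative of $\ell_v(g_h)$ with respect to $h$. We also have $\ell_{-v}=-\ell_v$ and
\begin{equation}\label{Lip}
|\ell_v(g)-\ell_{v'}(g)|\le(\|g\|+\|g'\|)|v-v'|,\qquad |m_v(g)\pm m_{v'}(g)|\le\|g\|_*|v\pm v'|.
\end{equation}

Fix $f$ and $\varepsilon$. For $0<\rho<1$ define
\[
\mathcal A_\rho(g)=\{v\in\mathcal N:\ \ell_v(g-f)\ge\varepsilon-\rho\}\quad\text{if }\|g-f\|\le\varepsilon+\rho,
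\]
and $\mathcal A_\rho(g)=\emptyset$ otherwise. Tangencies and edges are detected by the weight
\begin{equation}\label{weight}
W_\rho(g)=\max_{v,v'\in\mathcal A_\rho(g)}\left(\frac{\sqrt\rho+|v-v'|}{\sqrt\rho+|v-v'|+|m_v(g)|}+\frac{(|m_v(g)|-2|m_{v'}(g)|)_+}{\sqrt\rho}\right),
\end{equation}
where $x_+=\max(x,0)$ and an empty maximum is $0$. This weight is upper semicontinuous in $g$, hence measurable. If $|g-\tilde g|\le\rho$, $|g'-\tilde g'|\le\rho$ and $|g'|\le M$ on $\mathcal C$, then
\begin{equation}\label{stable}
W_\rho(g)\ll M\,W_{2\rho}(\tilde g).
\end{equation}
Indeed, $\mathcal A_\rho(g)\subset\mathcal A_{2\rho}(\tilde g)$. The first fraction in \eqref{weight} changes by a bounded factor, and it is $\gg\sqrt\rho/M$. The second changes by a bounded factor and an additive $O(\sqrt\rho)$.

The second ingredient is deterministic. It is proved in Section \ref{sec:crossings}.

\begin{proposition}\label{Crossings}
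Suppose that $g$ is holomorphic near each of the discs $|z-ih|\le r$ with $0\le h\le L$, and that $\|g_h\|_*\le M$ for these $h$. Let $\|\eta\|_*\le\delta/M$ and $|\tau_0|,|\tau_1|,|\tau_2|\le\delta^{3/2}$. Put
\[
\Delta(g)=\sum_{j=0}^2(-1)^j\binom2j\mathbf 1\big(\|g(1+j\eta)-f\|<\varepsilon+\tau_j\big).
\]
Then
\[
\int_0^L\Delta(g_h)\,dh\ll\sqrt\delta+M\int_0^LW_{300\delta}(g_h)\,dh.
\]
\end{proposition}

For Theorem \ref{thm:smooth} we use the simpler weight
\[
\beta_\rho(g)=\max_{v,v'\in\mathcal N}\big(\ell_v(g-f)+\ell_{v'}(g-f)+\rho|v-v'|\big)-2\|g-f\|,
\]
which lies in $[0,3\rho]$. The last ingredient, proved in Section \ref{sec:weights}, bounds both weights on average.

\begin{proposition}\label{Weights}
Let $\delta\le\rho\le600\delta$. Then $\ex\,\beta_\rho(Z)\lesssim\delta^2$. If $0<\varepsilon\le2M$, then also
\[
\ex\big(W_\rho(Z)\mathbf 1(\|Z\|_*\le M)\big)\lesssim\delta^{3/2}.
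\]
\end{proposition}

\section{The rate of convergence: Proof of Theorems \ref{thm:main} and \ref{thm:smooth}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\varepsilon>2M$, then $\|f\|\le B\le M$, and both probabilities are $1-O(L^{-2})$ by Proposition \ref{Smoothing}(i). So assume that $\varepsilon\le2M$.

Put $\widetilde W(g)=W_{300\delta}(g)\mathbf 1(\|g\|_*\le M)$, so that $\widetilde W\ll M/\sqrt\delta$. Proposition \ref{Weights} gives $\ex\,\widetilde W(Z)\lesssim\delta^{3/2}$. Together with \eqref{stable} and parts (i) and (iii) of Proposition \ref{Smoothing}, it also gives
\[
\ex\,\widetilde W(Z_T)\ll M\,\ex\big(W_{600\delta}(Z)\mathbf 1(\|Z\|_*\le M)\big)+M\delta^{-1/2}L^{-2}\lesssim\delta^{3/2}.
\]
Let $g=Z_T$ or $Z$, and let $\eta$ be as in Proposition \ref{Smoothing}. We apply \eqref{stationary} conditionally on $\eta$, then Proposition \ref{Crossings} on the event in Proposition \ref{Smoothing}(i), and then \eqref{stationary} again. This yields
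\begin{equation}\label{second}
\begin{split}
\ex\,\Delta(g)&=\ex\Big(\frac1L\int_0^L\Delta(g_h)\,dh\Big)+O\Big(\frac LT\Big)\\
&\ll\frac1{L^2}+\frac{\sqrt\delta}L+M\,\ex\,\widetilde W(g)\lesssim\delta^{3/2}.
\end{split}
\end{equation}

Write $P_T(j,\tau)=\pr(\|Z_T(1+j\eta)-f\|<\varepsilon+\tau)$, and define $P(j,\tau)$ in the same way with $Z$. By \eqref{second} and Proposition \ref{Smoothing}(ii), there is $E\lesssim\delta^{3/2}$ such that
\begin{align*}
P_T(0,0)&\le2P_T(1,-\delta^2)-P_T(2,\delta^2)+E\\
&\le2P(1,0)-P(2,0)+2E\le P(0,0)+3E.
\end{align*}
Starting instead from $2P_T(1,\delta^2)-P_T(2,-\delta^2)$ gives $P_T(0,0)\ge P(0,0)-3E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Put $\Omega(g)=\omega(\|g-f\|)$, and choose $v_0$ with $\ell_{v_0}(Z-f)=\|Z-f\|$. If $\|a\|+\|a'\|\le3\delta$, then \eqref{Lip} shows that
\[
0\le\|Z+a-f\|-\|Z-f\|-\ell_{v_0}(a)\le\beta_{3\delta}(Z).
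\]
By Taylor's formula,
\[
\Omega(Z+a)=\Omega(Z)+\omega'(\|Z-f\|)\,\ell_{v_0}(a)+O(\beta_{3\delta}(Z)+\delta^2).
\]
Couple $Z_T$ and $Z$ as in Proposition \ref{Smoothing}(iii), and take $\eta$ independent of both. Let $g=Z_T$ or $Z$. With probability $1-O(L^{-2})$ the last formula applies to $a=g(1+j\eta)-Z$ for $j=0,1,2$. Its main term is then affine in $j$, so Proposition \ref{Weights} gives
\[
\ex\,\Omega(g)-2\,\ex\,\Omega(g(1+\eta))+\ex\,\Omega(g(1+2\eta))\lesssim\delta^2.
\]
By Proposition \ref{Smoothing}(ii), the second and third expectations change by $O(\delta^2)$ when $Z_T$ is replaced by $Z$. Hence $\ex\,\Omega(Z_T)-\ex\,\Omega(Z)\lesssim\delta^2$.
\end{proof}

\section{Smoothing by a random polynomial: Proof of Proposition \ref{Smoothing}}\label{sec:smoothing}

Put $r_n=r+n\kappa$ for $n=1,2,3$, and $V=(\log L)^{3/4}$. Then $e^{CV}=o(M)$ for every fixed $C$. Let $G_T=\log Z_T$, with the usual branch obtained by horizontal continuation from the right. Let $G=\log Z$ be the sum of the principal logarithms of the Euler factors.

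We use the following case of \cite[Theorem 2.2]{LLR}.

\begin{lemma}[Lamzouri, Lester and Radziwi\l\l]\label{char}
Fix $\frac12<\sigma_1<1$. Let $J\le L^{\sigma_1}$, and let $s_1,\dots,s_J$ satisfy $\min_l\re(s_l)=\sigma_1$, $\re(s_l)<1$ and $|\im(s_l)|\le1$. Let $\Phi_T$ and $\Phi$ be the characteristic functions of $(\log\zeta(s_l+it))_{l\le J}$ and $(\log\zeta(s_l,X))_{l\le J}$, viewed as vectors in $\mathbb R^{2J}$. There are $c_1,c_2>0$, depending only on $\sigma_1$, such that
\[
\Phi_T(\xi)-\Phi(\xi)\ll\exp(-c_2L/\log L)\qquad\text{whenever }|\xi|_\infty\le c_1L^{\sigma_1}/J.
\]
\end{lemma}

We also need a bound for the logarithms. The argument is that of \cite[Section 4]{LLR}.

\begin{lemma}\label{size}
With probability $1-O(L^{-3})$, the function $G_T$ is holomorphic near $|z|\le r_2$ and satisfies $|G_T|\le V$ on this disc. The same holds for $G$.
\end{lemma}

\begin{proof}
Let $y=L^{2/\kappa}$ and $\sigma_0=\frac12+\kappa$. We have $N(\sigma_0,T)\ll T^{3/2-\sigma_0}L^5$ by \cite[Theorem 9.19(A)]{Ti}. So, for $t$ outside a set of measure $O(T^{1-\kappa/2})$, there are no zeros with $\re(s)>\sigma_0$ and $|\im(s)-t|\le y+3$. For such $t$, Lemma 1 of \cite{GS} gives
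\[
\log\zeta(s)=\sum_{2\le n\le y}\frac{\Lambda(n)}{n^s\log n}+O\big(y^{\sigma_0-\re(s)}L(\log y)^2\big)
\]
when $\sigma_0+2/\log y<\re(s)\le1$ and $|\im(s)-t|\le1$. Hence $G_T=P+O(1)$ on $|z|\le r_3$, where $P(z)=\sum_{p\le y}p^{-3/4-it-z}$.

If $y^n\le T$, the mean value theorem for Dirichlet polynomials gives $\ex|P(z)|^{2n}\ll n!\,C^n$ on $|z|=r_3$, with $C=\sum_pp^{-3/2+2r_3}$. Cauchy's formula for $P^{2n}$ then gives $\ex\max_{|z|\le r_2}|P|^{2n}\ll(Cn)^n$. Taking $n=\lfloor V^2/(12C)\rfloor$, we find that this maximum of $|P|$ exceeds $V/2$ with probability $\ll e^{-n}\ll L^{-3}$. The same argument applies to $G$, with $P(z)=\sum_pX(p)p^{-3/4-z}$.
\end{proof}

Finally we recall Hermite's formula. Let $g$ be holomorphic near $|z|\le r_2$, and let $Q$ be a polynomial with all its zeros in $|z|<r_2$. Let $\mathcal Rg$ be the polynomial of degree less than $\deg Q$ which interpolates $g$ at these zeros, counted with multiplicity. Then
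\begin{equation}\label{Hermite}
g(z)-\mathcal Rg(z)=\frac1{2\pi i}\int_{|u|=r_2}\frac{Q(z)g(u)}{Q(u)(u-z)}\,du\qquad(|z|<r_2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Smoothing}]
Put $J=2\lceil(\log L)^2\rceil$, $z_l=r_1e^{2\pi il/J}$ for $1\le l\le J$, and $\gamma=J^3L^{-\sigma+\kappa}$. Let $\mathbf N\in\mathbb C^J$ be independent of $t$ and $X$, with $2J$ independent centred Gaussian real coordinates of variance $\gamma^2$. Let $\eta$ be the polynomial of degree less than $J$ with $\eta(z_l)=\mathbf N_l$. With probability $1-O(L^{-2})$ we have $|\mathbf N_l|\le J\gamma$ for all $l$, and then discrete Fourier inversion gives
\begin{equation}\label{eta}
\max_{|z|\le r_1}|\eta(z)|\le J^2\gamma=J^5L^{-\sigma+\kappa}.
\end{equation}
Cauchy's estimate now gives $\|\eta\|_*\le\delta/M$. Next apply Lemma \ref{size} and \eqref{stationary} at the $O(L)$ shifts in $\kappa\mathbb Z\cap[0,L]$. With probability $1-O(L^{-2})$, we obtain $|g_h|\le e^V$ on $|z|\le r_1$ for every $0\le h\le L$. Cauchy's estimate completes the proof of (i).

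Let $j=1$ or $2$, and put $\mathbf G_T=(G_T(z_l))_l$ and $\mathbf G=(G(z_l))_l$. Since $J$ is even, Lemma \ref{char} applies with $\sigma_1=\sigma-\kappa$. Outside the cube in that lemma we have $\gamma|\xi|\ge c_1J^2$. Hence the densities of $\mathbf G_T+j\mathbf N$ and $\mathbf G+j\mathbf N$ differ at every point by at most
\[
\int_{\mathbb R^{2J}}|\Phi_T-\Phi|\,e^{-\gamma^2|\xi|^2/2}d\xi\ll L^{2J}e^{-c_2L/\log L}+e^{-c_1^2J^4/4}\Big(\frac{4\pi}{\gamma^2}\Big)^J\ll e^{-J^3}.
\]
With probability $1-O(L^{-2})$, each of the two vectors lies in the polydisc of radius $V+1$, whose volume is $e^{O(J\log V)}$. Their total variation distance is therefore $O(L^{-2})$. So we can couple $(t,\mathbf N)$ with a copy $(X,\widetilde{\mathbf N})$ of $(X,\mathbf N)$ in such a way that
\[
\mathbf G_T+j\mathbf N=\mathbf G+j\widetilde{\mathbf N}
\]
with probability $1-O(L^{-2})$.

Let $\tilde\eta$ be the polynomial attached to $\widetilde{\mathbf N}$. Assume the last equality, the bounds of Lemma \ref{size}, and \eqref{eta} for both $\eta$ and $\tilde\eta$. By \eqref{Hermite} with $Q=z^J-r_1^J$, we have on $|z|\le r_1$
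\[
(G_T+j\eta)-(G+j\tilde\eta)\ll V(r_1/r_2)^J\ll L^{-3}.
\]
Exponentiating, we find on the same disc that
\begin{gather*}
Z_T(1+j\eta)-Z(1+j\tilde\eta)\ll e^VJ^{10}L^{-2\sigma+2\kappa}=o(\delta^2),\\
Z_T-Z\ll e^VJ^5L^{-\sigma+\kappa}=o(\delta).
\end{gather*}
The first bound proves (ii). The second, with Cauchy's estimate, proves (iii).
\end{proof}

\section{Crossing the boundary of a ball: Proof of Proposition \ref{Crossings}}\label{sec:crossings}

\begin{proof}[Proof of Proposition \ref{Crossings}]
Write $W(h)=W_{300\delta}(g_h)$, and put
\begin{gather*}
\psi_v(h)=\ell_v(g_h-f)-\varepsilon,\qquad b_v(h)=\ell_v(\eta g_h),\\
F=\max_v\psi_v,\qquad F_j=\max_v(\psi_v+jb_v)-\tau_j.
\end{gather*}
The indicators in $\Delta(g_h)$ are those of $F_j(h)<0$. We have $\psi_v'(h)=m_v(g_h)$, and the hypotheses and \eqref{Lip} give
\begin{equation}\label{bounds}
\begin{gathered}
|\psi_v'|,\ |\psi_v''|\le M,\qquad|\psi_v'-\psi_{v'}'|\le M|v-v'|,\\
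|b_v|\le\delta,\qquad|b_v(h)-b_{v'}(h')|\le\delta(|v-v'|+|h-h'|).
\end{gathered}
\end{equation}
In particular, $\Delta(g_h)=0$ unless $|F(h)|\le3\delta$.

Let $I$ be the closure of a component of $\{h\in(0,L):|F(h)|<4\delta\}$ that contains a point with $|F|\le3\delta$. The intervals with $|I|<3\sqrt\delta$ that contain $0$ or $L$ contribute $O(\sqrt\delta)$ in all. For every other $I$ we prove that
\begin{equation}\label{goal}
\int_I\Delta(g_h)\,dh\ll M\int_IW(h)\,dh.
\end{equation}
Since $|\Delta|\le2$, this certainly holds if $\int_IW\gg|I|/M$. We shall use the following consequence of Taylor's formula: if $[h-a,h+a]\subset I$ and $\psi_v(h)=F(h)$, then $\psi_v(h\pm a)-\psi_v(h)\le8\delta$, and so
\begin{equation}\label{slow}
|\psi_v'(h)|\le8\delta/a+Ma/2.
\end{equation}

If $|I|\ge3\sqrt\delta$, then \eqref{slow} with $a=\sqrt\delta$ shows that $W\gg1/M$ on the middle third of $I$, and \eqref{goal} follows. From now on $|I|<3\sqrt\delta$, and $|F|=4\delta$ at both ends of $I$.

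Call a pair $(h,v)$ \emph{relevant} if $h\in I$ and $\psi_v(h)\ge-8\delta$. On $I$, the maxima defining $F$ and $F_j$ are attained at relevant pairs. Let $\mu$ be the maximum of $|\psi_v'(h)|$ over relevant pairs, and let it be attained at $(h_0,v_0)$. If $\mu\le100M\sqrt\delta$, then $W\gg1/M$ on $I$ and we are done. So assume that $\mu>100M\sqrt\delta$. Every $\psi_v'$ then varies by at most $0.03\mu$ on $I$. Consequently, if $(h_1,v)$ is relevant, we have $|\psi_v'|\le2\mu$ on $I$ and
\begin{equation}\label{persist}
v\in\mathcal A_{300\delta}(g_h)\qquad\text{for all $h\in I$ with }|h-h_1|\le100\delta/\mu.
\end{equation}

\emph{Case 1: $|I|>100\delta/\mu$.} Choose an interval $U\subset I$ of length $100\delta/\mu$ containing $h_0$. Let $h_1$ be its midpoint, and choose $v$ with $\psi_v(h_1)=F(h_1)$. By \eqref{slow} we have $|\psi_v'(h_1)|\le\mu/5$. Thus $|\psi_{v_0}'|-2|\psi_v'|\ge\mu/2$ on $U$. By \eqref{persist}, the second fraction in \eqref{weight} gives $W\gg\mu/\sqrt\delta$ on $U$. Hence $\int_IW\gg\sqrt\delta\gg|I|$.

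\emph{Case 2: $|I|\le100\delta/\mu$.} Let $\mathcal V$ be the compact set of those $v$ that occur in relevant pairs, and put $D=\sqrt\delta+\max_{v\in\mathcal V}|v-v_0|$. By \eqref{persist},
\begin{equation}\label{lower}
W\ge D/(D+2\mu)\qquad\text{on }I.
\end{equation}
Let $c>0$ be a small absolute constant. If $MD/\mu\ge c$, then $W\gg1/M$ on $I$. We may therefore assume that $E:=MD\delta/\mu<c\delta$. Since $|I|\le\sqrt\delta\le D$ and $\mu\le M$, the bounds \eqref{bounds} give
\[
\psi_v(h)+jb_v(h)=\psi_v(h_0)+\psi_{v_0}'(h_0)(h-h_0)+jb_{v_0}(h_0)+O(E)
\]
for $v\in\mathcal V$ and $h\in I$. Also $|\tau_j|\le E$. Maximizing over $\mathcal V$, we obtain
\[
F=\lambda+O(E),\qquad F_j=\lambda+jb+O(E)\qquad\text{on }I,
\]
where $\lambda$ is an affine function of slope $\pm\mu$, and $b$ is a constant with $|b|\le\delta$.

If $c$ is small enough, then $|\lambda|>3.5\delta$ at both ends of $I$, while $|\lambda|<3.5\delta$ somewhere in $I$. So $\lambda$ has opposite signs at the two ends. It follows that $|I|\ge7\delta/\mu$, and that the zeros of $\lambda+jb$ for $j=0,1,2$ all lie in $I$. These zeros are in arithmetic progression. Hence $\meas\{h\in I:F_j(h)<0\}$ is an affine function of $j$, up to an error $O(E/\mu)$. By \eqref{lower},
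\[
\int_I\Delta(g_h)\,dh\ll\frac E\mu=M\cdot\frac D\mu\cdot\frac\delta\mu\ll M\int_IW(h)\,dh.
\]
This proves \eqref{goal}. Summing over $I$ completes the proof.
\end{proof}

\section{Tangencies and edges are rare: Proof of Proposition \ref{Weights}}\label{sec:weights}

We first average the weights over translations by linear polynomials. We then reduce the expectation over $Z$ to such averages.

For a non-empty closed set $\Gamma\subset\mathcal C$, define $\mathcal A_\rho^\Gamma$, $W_\rho^\Gamma$ and $\beta_\rho^\Gamma$ as before, but allow only base points in $\Gamma$ and replace $\|g-f\|$ by $\max_\Gamma|g-f|$. The inequality \eqref{stable} holds for $W^\Gamma_\rho$ as soon as its hypotheses hold on $\Gamma$.

\subsection{Convex geometry in four dimensions}

Throughout this subsection $\rho\asymp\delta$, and $q$ is a polynomial with $\|q\|_*\le M$. For $x\in\mathbb C^2$ put $g^x(z)=q(z)+x_1+x_2z/r$. Then
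\[
\ell_v(g^x)=\ell_v(q)+\langle v,x\rangle,
\]
and $\|g^x\|_*\ll M$ for $|x|\le M$.

\begin{proposition}\label{Lebesgue}
Uniformly in $\Gamma$, $q$, $f$ and $0<\varepsilon\le2M$, we have
\[
\int_{|x|\le M}\beta_\rho^\Gamma(g^x)\,dx\lesssim\rho^2,\qquad\int_{|x|\le M}W_\rho^\Gamma(g^x)\,dx\lesssim\rho^{3/2}.
\]
\end{proposition}

Call $(x,v)$ a \emph{contact} if $|x|\le M$ and $v\in\mathcal A_\rho^\Gamma(g^x)$. If $(x,v)$ and $(y,v')$ are contacts, then
\begin{equation}\label{support}
\langle v,y-x\rangle=\ell_v(g^y-f)-\ell_v(g^x-f)\le2\rho.
\end{equation}
We need four lemmas.

\begin{lemma}\label{shell}
Let $d=2$ or $4$, and let $S\subset\mathbb R^d$ have diameter at most $R$. Suppose that for each $x\in S$ there is a vector $u$ with $\frac12\le|u|\le2$ such that $\langle u,y-x\rangle\le2\rho$ for all $y\in S$. Then $S$ has outer measure $O(\rho R^{d-1})$.
\end{lemma}

\begin{proof}
Split $S$ into $2d$ parts according to an index $l$ and a sign for which $\pm u_l\ge\frac14$. A line parallel to the $l$-th axis meets the closure of the corresponding part in a set of diameter at most $8\rho$. Now apply Fubini's theorem.
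\end{proof}

\begin{lemma}\label{edge}
Let $\mathcal B_1,\mathcal B_2\subset\mathbb R^4$ be balls of radius $R$, and let $D,\nu>0$. Consider the $x\in\mathcal B_1$ that have contacts $(x,v)$ and $(x,v')$ with
\[
v,v'\in\mathcal B_2,\qquad|v-v'|\ge D,\qquad|v+v'|\ge\nu.
\]
They form a set of volume $O(R^3\rho^2D^{-2}\nu^{-1})$.
\end{lemma}

\begin{proof}
We may assume that $D\le\min(2R,3)$. The vectors $v,v'$ span a plane. By the Cauchy--Binet formula, the projection of this plane to one of the six coordinate planes has determinant at least $6^{-1/2}$ in absolute value. Its singular values then lie in $[6^{-1/2},1]$. Keep only those $x$ for which a given coordinate plane $\Pi$ has this property, and let $S$ be a section of the resulting set parallel to $\Pi$. It suffices to show that $S$ has area $O(R\rho^2D^{-2}\nu^{-1})$.

For $x\in S$, let $u,u'$ be the normalized projections of $v,v'$ to $\Pi$. Let $\mathcal U_x$ be the shorter arc of the unit circle joining them. We have $|u-u'|\gg D$ and $|u+u'|\gg\nu$, and all the $\mathcal U_x$ lie in one arc (possibly the whole circle) of length $O(R)$. Each $u''\in\mathcal U_x$ is a combination of $u$ and $u'$ with non-negative coefficients whose sum is at most $2/|u+u'|$. So \eqref{support} gives $\langle u'',y-x\rangle\le C\rho/\nu$ for all $y\in S$, with $C$ absolute.

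Choose $O(R/D)$ arcs of length $\asymp D$ such that every $\mathcal U_x$ contains one of them. If $\mathcal U_x$ and $\mathcal U_y$ contain the same one, then $|\langle u'',y-x\rangle|\le C\rho/\nu$ for all $u''$ in it, and therefore $|y-x|\ll\rho/(D\nu)$. Thus $S$ is a union of $O(R/D)$ sets of diameter $O(\rho/(D\nu))$. Lemma \ref{shell}, applied with the projections of the vectors $v$, shows that each of them has area $O(\rho^2/(D\nu))$.
\end{proof}

When $v$ and $v'$ are almost opposite we use the roundness of discs.

\begin{lemma}\label{lens}
The $x$ that have contacts $(x,v)$ and $(x,v')$ with $|v+v'|\le\sqrt\rho$ form a set of volume $O(M^3\rho^{3/2})$.
\end{lemma}

\begin{proof}
Let $x$ and $y=x+(d,0)$ be in this set. Let the vectors $v,v'$ at $x$ correspond to $(w,z)$ and $(w',z')$, and put $a=(g^x-f)(z)$ and $a'=(g^x-f)(z')$. From $|a|\le\varepsilon+\rho$ and $\re(\bar wa)\ge\varepsilon-\rho$ we get $|a-\varepsilon w|^2\le4\varepsilon\rho+\rho^2$. The same bound holds for $|a'-\varepsilon w'|^2$. As $\varepsilon\le2M$, it follows that $|a+a'|\ll M\sqrt\rho$. Since $|a+d|,|a'+d|\le\varepsilon+\rho$ and $|a|,|a'|\ge\varepsilon-\rho$, we have
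\[
2|d|^2+2\re\big(\bar d(a+a')\big)=|a+d|^2-|a|^2+|a'+d|^2-|a'|^2\le CM\rho
\]
with $C$ absolute. Hence $|d|\ll M\sqrt\rho$. By \eqref{support} and Lemma \ref{shell} with $u=w$, each section with $x_2$ fixed has area $O(M\rho^{3/2})$. Now integrate over $x_2$.
\end{proof}

The next lemma is where the curvature of $\mathcal C$ is used.

\begin{lemma}\label{cover}
Let $\sqrt\rho\le\mu\ll M$. The contacts $(x,v)$ with $|m_v(g^x)|\le\mu$ can be covered by $\lesssim\mu^{-2}$ balls in $\mathbb R^8$ of radius $O(M\mu)$.
\end{lemma}

\begin{proof}
If $\mu>1$, one ball suffices. So let $\mu\le1$. Write $z=re^{i\theta}$ and $w=e^{i\alpha}$, and label $v$ by $n=(\theta,\alpha)\in[0,2\pi)^2$. The function
\[
\varphi_x(n)=\re\big(e^{-i\alpha}g^x(re^{i\theta})\big)
\]
is defined on all of $\mathbb R^2$. For $|x|\le M$, its gradient and Hessian have norm at most some $A\asymp M$. Attach to each contact the point $\Xi=\nabla\varphi_x(n)+3An$ of $\mathbb R^2$.

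Let $(x,n)$ and $(y,n')$ be two contacts as in the lemma, with points $\Xi$ and $\Xi'$, and put $\chi=\varphi_y-\varphi_x$. By \eqref{support}, $\chi(n)\le2\rho$ and $\chi(n')\ge-2\rho$. Taylor's formula gives $\langle\nabla\chi(n),n'-n\rangle\ge-4\rho-A|n'-n|^2$, and hence
\[
\langle\Xi'-\Xi,n'-n\rangle\ge A|n'-n|^2-4\rho.
\]
Divide the plane into squares of side $\mu$, and suppose that $\Xi$ and $\Xi'$ lie in the same square. Then $|n'-n|\ll\mu$. It follows that $\chi(n)$, $\nabla\chi(n)$ and $m_v(g^y-g^x)$ are all $O(M\mu)$. With $d=y-x$ and $b=i\bar wd_2$, these bounds say that
\[
d_1+d_2e^{i\theta}\ll M\mu,\qquad\re(be^{i\theta})\ll M\mu,\qquad\re b\ll M\mu.
\]
Thus $\sin\theta\,\im b\ll M\mu$, and of course $|b|\le2M$. Put $\tau=\max(\mu,|\sin\theta|)$. We conclude that $y$ lies within $O(M\mu)$ of a segment of length $O(M\mu/\tau)$ determined by $(x,n)$. So the contacts belonging to this square are covered by $O(1/\tau)$ balls of radius $O(M\mu)$.

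Choose one contact $(x,n)$ as in the lemma for each square that has one. Its angle $\theta$ is within $O(\tau)$ of $0$, $\pi$ or $2\pi$, and so
\[
\partial_\theta\varphi_x(n)=\pm r\,m_v(g^x)+O(M\tau)\ll M\tau.
\]
Therefore the points $\Xi$ with $\tau\in(\tau'/2,\tau']$ lie in three rectangles of size $O(M\tau')\times O(M)$. These rectangles meet $O(M^2\tau'/\mu^2)$ squares, which require $O(M^2/\mu^2)$ balls in all. Summing over the $O(\log L)$ dyadic values of $\tau'$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Lebesgue}]
The function $Y(x)=\max_\Gamma|g^x-f|$ is convex and $\sqrt2$-Lipschitz. For any $v,v'$, one of the coordinate vectors $\mathbf e_l$ satisfies $|\langle v-v',\mathbf e_l\rangle|\ge|v-v'|/2$. Hence
\[
\beta_\rho^\Gamma(g^x)\le\sum_{l=1}^4\big(Y(x+2\rho\mathbf e_l)+Y(x-2\rho\mathbf e_l)-2Y(x)\big),
\]
where every term is non-negative. The integral of the $l$-th term over a segment parallel to $\mathbf e_l$ telescopes and is $O(\rho^2)$. This proves the first bound.

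For $\sqrt\rho\le D\le1$ and $D\le\mu\ll M$, let $\mathcal S(D,\mu)$ be the set of $x$ that have contacts $(x,v),(x,v')$ with $D\le\sqrt\rho+|v-v'|\le2D$ and $|m_v(g^x)|\le\mu$. We claim that
\begin{equation}\label{S}
\vol\mathcal S(D,\mu)\lesssim\rho^2\mu/D^2.
\end{equation}
Restrict $(x,v)$ to one of the balls in Lemma \ref{cover}. If $D\le2\sqrt\rho$, Lemma \ref{shell} bounds the volume of these $x$ by $O(\rho(M\mu)^3)$. Otherwise $D/2\le|v-v'|\le\min(2,2\mu)$, so $|v+v'|\ge2$, and Lemma \ref{edge} gives $O(\rho^2(M\mu)^3/D^2)$. Summing over the balls proves \eqref{S}.

Next let $\mathcal T(\nu)$ be the set of $x$ that have contacts with $|v-v'|\ge1$ and $|v+v'|\ge\nu$. Lemma \ref{edge} with $R=M$ gives the first of the bounds
\begin{equation}\label{T}
\vol\mathcal T(\nu)\lesssim\rho^2/\nu,\qquad\vol\mathcal T(0)\lesssim\rho^{3/2}.
\end{equation}
The second follows from the first with $\nu=\sqrt\rho$ and Lemma \ref{lens}.

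We now treat the two fractions in \eqref{weight} separately. The parameters $D$ and $\mu$ will run over dyadic ranges, of which there are $O(\log L)\ll M$ each.

For the first fraction, pairs with $|v-v'|\ge1$ contribute at most $\vol\mathcal T(0)$. For any other pair, choose $D$ with $D\le\sqrt\rho+|v-v'|\le2D$, and then $\mu\asymp\max(D,|m_v|)$ with $x\in\mathcal S(D,\mu)$. The fraction is $O(D/\mu)$. By \eqref{S}, each choice of $D$ and $\mu$ contributes $\lesssim\rho^2/D\le\rho^{3/2}$.

If $|m_v|\le\sqrt\rho$, the second fraction is at most twice the first. So suppose that $\mu/2<|m_v|\le\mu$ with $\sqrt\rho\le\mu\ll M$, and that the second fraction is non-zero. It is at most $\mu/\sqrt\rho$. Moreover $|m_v\pm m_{v'}|\ge\mu/4$, so \eqref{Lip} gives $|v\pm v'|\gg\mu/M$ for both signs. Thus $x$ lies either in $\mathcal T(\nu)$ with $\nu\asymp\mu/M$, or in $\mathcal S(D,\max(D,\mu))$ for some $D\gg\mu/M$. By \eqref{S} and \eqref{T}, these sets have volume $\lesssim\rho^2/\mu$. Each $\mu$ therefore contributes $\lesssim\rho^{3/2}$.
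\end{proof}

\subsection{Passing to the random Euler product}

Put $k=\lceil3/\kappa\rceil+1$. For $z_1,z_2\in\mathcal C$, possibly equal, let $\mathcal R$ be the interpolation operator in \eqref{Hermite} for $Q=(z-z_1)^k(z-z_2)^k$. It depends continuously on $(z_1,z_2)$. We identify a polynomial of degree less than $2k$ with its coefficient vector in $\mathbb C^{2k}$. Let $\mathcal G$ be the event that $|G|\le V$ on $|z|\le r_2$.

\begin{lemma}\label{density}
Uniformly for $z_1,z_2\in\mathcal C$ and Borel sets $\mathcal E\subset\mathbb C^{2k}$, we have
\[
\pr(\{\mathcal RZ\in\mathcal E\}\cap\mathcal G)\ll M\vol\mathcal E.
\]
\end{lemma}

\begin{proof}
We first show that $\mathcal RG$ has a uniformly bounded density. Let $\xi$ be a complex linear form of norm $1$ on $\mathbb C^{2k}$, and put
\[
c(\lambda)=\xi\big(\mathcal Re^{-\lambda(3/4+z)}\big)\qquad(\lambda\ge0).
\]
The functional $\xi\circ\mathcal R$ is a non-trivial combination of values and derivatives at $z_1$ and $z_2$. Hence
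\[
c(\lambda)=\lambda^ae^{-b\lambda}(S(\lambda)+o(1))\qquad(\lambda\to\infty),
\]
where $a\ge0$, $b\le\frac34+r<1$, and $S$ is a non-zero combination of at most two functions $e^{i\gamma\lambda}$ with $\gamma$ real. The function $|S|$ is continuous and periodic, and the gaps between logarithms of consecutive primes tend to $0$. So $|c(\log p)|>1/p$ for infinitely many primes $p$. On the other hand, \eqref{Hermite} gives $c(\lambda)\ll e^{-(3/4-r_2)\lambda}$, whence $\sum_{n\ge2}n^2|c(n\log p)|=o(1/p)$ uniformly in $z_1,z_2,\xi$.

If $X(p)=e^{i\theta}$, the prime $p$ contributes to $\re\xi(\mathcal RG)$ the amount
\[
\phi_p(\theta)=\re\sum_{n\ge1}\frac{c(n\log p)}ne^{in\theta}.
\]
For large $p$ with $|c(\log p)|>1/p$ we have $|\phi_p'|+|\phi_p''|\ge1/(2p)$ everywhere, and the first three derivatives of $\phi_p$ are $O(1)$. The first and second derivative tests give $\int_0^{2\pi}e^{iy\phi_p(\theta)}d\theta\ll_p|y|^{-1/2}$. Fix $8k+2$ such primes. The same primes serve in a neighbourhood of $(z_1,z_2,\xi)$. By independence and compactness,
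\[
\ex\exp\big(iy\re\xi(\mathcal RG)\big)\ll(1+|y|)^{-4k-1}
\]
uniformly in $z_1,z_2,\xi$. Fourier inversion on $\mathbb R^{4k}$ now gives a uniformly bounded density.

Finally, $\mathcal RZ$ is the image of $\mathcal RG$ under the holomorphic map $P\mapsto\mathcal Re^P$. The derivative of this map is multiplication by $e^P$ modulo $Q$, which has complex determinant $e^{kP(z_1)+kP(z_2)}$. The image $\mathcal Re^P$ determines $P(z_1)$ and $P(z_2)$ modulo $2\pi i$, and together with these two values it determines $P$. On the set where $|P(z_1)|,|P(z_2)|\le V$, the map is therefore $O(V^2)$-to-one, with real Jacobian at least $e^{-4kV}$. Since $V^2e^{4kV}\ll M$, the lemma follows by a change of variables.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Weights}]
By Lemma \ref{size}, the complement of $\mathcal G$ contributes $O(M\delta^{-1/2}L^{-3})\ll\delta^2$ to each expectation. So we work on $\mathcal G$.

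Choose $O(M)$ points of $\mathcal C$ such that every point of $\mathcal C$ is within $1/M$ of one of them. For each of the $O(M^2)$ pairs $z_1,z_2$ of these points, put
\[
\Gamma=\{z\in\mathcal C:\ \min(|z-z_1|,|z-z_2|)\le1/M\}.
\]
Any two base points lie in a common $\Gamma$, and $\max_\Gamma|Z-f|\le\|Z-f\|$. Therefore
\[
W_\rho(Z)\le\sum_\Gamma W_\rho^\Gamma(Z),\qquad\beta_\rho(Z)\le\sum_\Gamma\beta_\rho^\Gamma(Z).
\]
By \eqref{Hermite}, the function $Z-\mathcal RZ$ and its derivative are $O(e^VM^{1-k})=o(L^{-2})$ on $\Gamma$. Using \eqref{stable}, we get
\[
W_\rho^\Gamma(Z)\ll M\,W_{2\rho}^\Gamma(\mathcal RZ),\qquad\beta_\rho^\Gamma(Z)\le\beta_\rho^\Gamma(\mathcal RZ)+4L^{-2}.
\]
Again by \eqref{Hermite}, the coefficients of $\mathcal RZ$ are $O(e^V)$. Write $\mathcal RZ=q+x_1+x_2z/r$, where $q$ consists of the terms of degree at least $2$. Then $|x|\le M$, $\|q\|_*\le M$, and $q$ ranges over a set of volume $O(e^{4kV})\ll M$. By Lemma \ref{density}, at the cost of a factor $O(M)$ we may replace the expectation over $\mathcal G$ by integration over these $q$ and $x$. Applying Proposition \ref{Lebesgue} for each $q$ and summing over $\Gamma$ completes the proof.
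\end{proof}

\end{document}
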